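# Maximum mass and radial stability of charged anisotropic strange stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically on which side of the maximum mass a charged strange star becomes radially unstable. The matter obeys the MIT bag equation of state $p=\frac13(\rho-4B)$. The distributions of charge and anisotropy are arbitrary within an explicit class, which contains $q=\alpha r^3$ for every $0\le\alpha\le16\pi B/3$. No density profile is assumed and no expansion in the charge is made. We prove that each pair of distributions has a heaviest star, whose mass increases with both the charge and the anisotropy. If this star is charged, it is strictly stable, together with the whole rising branch, for every anisotropy response above an explicit threshold. For $q\propto r^3$ the first mass maximum at fixed total charge is also strictly stable, which disproves a turning-point criterion proposed by Arbañil and Malheiro. When the charge density is proportional to the energy density the conclusion is reversed, and every mass maximum is unstable. Finally, we prove the radial stability of the exact solutions tabulated by Deb et al.

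**Keywords:** General Relativity; strange stars; electric charge; anisotropy; radial pulsations.

## 1 Introduction

If strange quark matter is the ground state of the strong interaction [1,2], self-bound quark stars can exist [3]. A net charge of order $10^{20}$ C would change their structure appreciably [4], and so would a difference between the radial and tangential pressures [5].

Deb et al. [6] combined the two effects. They took the bag equation of state, the charge law $q=\alpha r^3$ of de Felice et al. [7] and the quadratic density of Mak and Harko [8], and obtained an exact solution. For four values of $\alpha$ they found that the maximum mass grows with the charge. They assessed stability through the balance of forces and Herrera's cracking condition [9], without studying the pulsations. Santana and Andrade [10] have since shown that static tests cannot decide radial stability, which also depends on how the anisotropy responds to the motion.

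For a neutral perfect fluid, radial stability is lost at the maximum mass [11–13]. For charged stars the evidence has been numerical. Arbañil and Malheiro [14] found that the zero mode lies beyond the maximum when $\alpha$ is fixed. At fixed total charge $Q$ they found that the two points coincide. They proposed the sign of $(dM/d\rho_c)_Q$ as a necessary and sufficient criterion, and expected a turning-point argument [15] to prove it.

Later computations reported a separation at fixed $Q$ [16,17], but Bissessur et al. [18] showed that they used an erroneous pulsation equation. In the corrected computation the zero mode moves to higher density for $q\propto r^3$, and to lower density when the charge density is proportional to $\rho$. At fixed $Q$ only the second law was examined, and the shift was below $0.1\%$. We know of no analytic determination of these signs.

In the present article we prove the direction of the shift for both laws, for a large class of other charged and anisotropic distributions, and for $q\propto r^3$ at fixed $Q$. The use of a derivative of the equilibrium sequence as a comparison function is classical [11–13], as are Picone's identity and the sweeping argument used below. The new step is to isolate the charge that slips between the shells along a sequence and to prove that it has a definite sign.

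The article is arranged as follows. Section 2 specifies the matter, and Sect. 3 gives the static and linearized equations. The equilibrium sequences are constructed in Sect. 4. Section 5 treats the energy conditions (5.1), the maximum mass (5.2) and stability (5.3). We conclude in Sect. 6.

## 2 The bag equation of state and the distributions of charge and anisotropy

We set $G=c=1$. The radial pressure $p$ and the enthalpy density $w$ are

$$p=\tfrac13(\rho-4B),\qquad w=\rho+p=4(p+B).\tag{1}$$

With $q(r)$ the enclosed charge and $p_t$ the tangential pressure, define

$$\varepsilon=\frac{q^2}{8\pi r^4},\qquad \chi=\frac{2(p_t-p)}{w},\qquad \alpha_*=\frac{16\pi B}{3},\qquad b=2\alpha_*r^2 .\tag{2}$$

We call the pair $(q,\chi)$ *admissible* if $q^2$ and $\chi$ are smooth functions of $r^2$ on $0\le b<1$, vanish at the centre, and satisfy for $0<b<1$

$$0\le qq'\le3\alpha_*^2r^5,\qquad \chi'\ge0,\tag{3}$$

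$$j_0(r)\equiv\frac{b-q^2/r^2}{2(1-b)}-\frac{qq'}{16\pi Br^3}-\chi>0 .\tag{4}$$

Condition (4) compares the outward forces with the gravity of bag matter at zero pressure. For $q=\theta\alpha_*r^3$ with $0\le\theta\le1$ it reads

$$\chi<\frac{b\,(1-\theta^2+\frac34\theta^2b)}{2(1-b)} .$$

Thus $q=\alpha r^3$, $\chi=0$ is admissible for all $0\le\alpha\le\alpha_*$. For larger $\alpha$, repulsion exceeds gravity at the centre when the central density is near $4B$. For $B=83\ \mathrm{MeV/fm^3}$ one has $\alpha_*=0.00184\ \mathrm{km^{-2}}$, which exceeds every value used in [6].

During a pulsation each shell keeps its charge and obeys Eq. (1). If the shell is displaced by $\xi$, we take its anisotropy to change by

$$\Delta\chi=-s\,\xi/r,\qquad\text{and we put}\qquad S=s+r\chi' .\tag{5}$$

Here $s(r)=O(r^2)$ is continuous.

This is the general response that follows from a local energy [10]. Indeed, let a shell of baryon density $n$ have energy density $\rho(n,r)$, so that $p=n\partial_n\rho-\rho$ and $p_t-p=-\frac r2\partial_r\rho$. Equation (1) forces $\rho=B+n^{4/3}F(r)$. Then $\chi=-\frac34r\,\partial_r\ln F$ depends only on the current radius of that shell.

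Our condition $S\ge0$ includes the perfect fluid ($\chi=s=0$), a value of $\chi$ frozen into each shell ($s=0$), and a profile $\chi(r)$ that stays fixed during the motion ($S=0$).

## 3 Equations of structure and of pulsation

### 3.1 The static equations

Write

$$ds^2=e^\nu dt^2-e^\lambda dr^2-r^2d\Omega^2,\qquad e^{-\lambda}=1-x,\qquad x=2m/r,$$

so that $m$ includes the field energy. In terms of the total radial pressure $P=p-\varepsilon$, the Einstein-Maxwell equations are

$$m'=4\pi r^2(3P+4\varepsilon+4B),\qquad rP'=-wv+4\varepsilon,\tag{6}$$

$$u\equiv\frac{r\nu'}2=\frac{x+8\pi r^2P}{2(1-x)},\qquad v\equiv u-\chi .\tag{7}$$

The surface $r=R$ is the first zero of $p$. Matching to the Reissner-Nordström metric gives $Q=q(R)$ and $M=m(R)+Q^2/2R$. We use the abbreviations

$$k=\frac{qq'}{4\pi r^3w},\qquad j=v-k,\qquad V=\frac{4\pi r^2w}{1-x},\qquad \Theta=\frac{8\pi r^2(p+\varepsilon)}{1-x}.$$

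These quantities, like $u$ and $v$, are $O(r^2)$ at the centre. Equations (6) and (7) give

$$rp'=-jw,\qquad rx'=2(1-x)(V-u),\qquad ru'=V(1+2u-v)-u-2u^2+\Theta .\tag{8}$$

### 3.2 The linearized equations

Let $\delta$ be an Eulerian variation. It may be a pulsation of frequency $\omega$, or a derivative along a family of equilibria, in which case we put $\omega=0$. Define

$$\zeta=\frac{\delta m}{4\pi r^3w},\qquad y=\frac{\delta P}{w},\qquad\gamma=\frac{\delta\varepsilon}{w}.$$

Then $\delta w=4w(y+\gamma)$ and $\delta u=V[(1+2u)\zeta+y]$. For a pulsation, the $tr$ field equation gives $\xi=-r\zeta$, and the term $-rwe^{\lambda-\nu}\partial_t^2\xi$ is added to the right side of the equation for $rP'$. In both cases

$$r\zeta'=(4j-3)\zeta+3y+4\gamma,$$

$$ry'=-(V+4k)y-V(1+2u)\zeta+4(1-v)\gamma+\delta\chi-\omega^2r^2e^{\lambda-\nu}\zeta .$$

Now introduce

$$T=(1-v)\zeta-y,\qquad\kappa=\gamma-k\zeta=\frac{q\,(\delta q+\xi q')}{4\pi r^4w},$$

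where $\xi\equiv-r\zeta$ for static variations too. The quantity $\kappa$ measures the charge that slips across the displaced shells. Using Eq. (8), we obtain

$$r\zeta'=v\zeta-3T+4\kappa,\tag{9}$$

$$rT'=\left(H+r\chi'+\omega^2r^2e^{\lambda-\nu}\right)\zeta-AT-\delta\chi,\tag{10}$$

with $T(0)=0$ and

$$A=3+V+4k-3v,\qquad H=V+u+v+2u^2-v^2-\Theta .$$

For a pulsation, $\kappa=0$ and $\delta\chi=S\zeta$. The Lagrangian change of pressure is $w(\zeta-T)$, so the surface condition is $T(R)=\zeta(R)$. These equations agree with those of [10,14,19].

For a family of equilibria with $j(R)>0$, we differentiate $p(R)=0$ and $M=m(R)+Q^2/2R$. With all quantities taken at $R$, this gives

$$\ell\equiv\frac{\delta R}{R}=\frac{y+\gamma}{j},\qquad
\mu\equiv\frac{\delta M}{16\pi BR^3}=\zeta+\gamma+(1+k)\ell=\kappa+\frac{1+k}{j}(\zeta-T+\kappa).\tag{11}$$

We shall often use the following consequence of the integrating-factor formula.

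**Positivity rule.** Let $X$ be bounded at the centre and satisfy $rX'=-CX+g$, with $C=3+O(r^2)$ and $g\ge0$. Then $X\ge0$, and $X(r)>0$ unless $g$ vanishes on $(0,r)$.

### 3.3 A comparison lemma

Let $I=r^3we^{(\nu+\lambda)/2}$, so that $rI'=(A-v)I$. For a function $f$, put $T_f=(vf-rf')/3$. The pulsation equations form a Sturm-Liouville problem, equivalent to a radial Robin problem on a five-dimensional ball. Its lowest eigenvalue $\omega_0^2$ is the minimum of $\mathcal E[f]\big/\int_0^RIre^{\lambda-\nu}f^2dr$, where

$$\mathcal E[f]=\int_0^R\frac Ir\left[3T_f^2-(H-s)f^2\right]dr+I(R)f(R)^2 .$$

We call the star *strictly stable* if $\omega_0^2>0$ and *unstable* if $\omega_0^2<0$.

For a continuous, piecewise $C^1$ function $Z=O(r^2)$, define

$$\mathcal R[Z]=rZ'+(A+v)Z-3Z^2-H+s .\tag{12}$$

**Lemma 1.**

(a) If $\mathcal R[Z]\ge0$ and $Z(R)\le1$, then $\omega_0^2\ge0$. Equality holds exactly when $\mathcal R[Z]\equiv0$ and $Z(R)=1$.

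(b) If $\mathcal R[Z]\le0$, $\mathcal R[Z]\not\equiv0$ and $Z(R)\ge1$, then $\omega_0^2<0$.

*Proof.* Integrating $(IZf^2)'$ gives the Picone identity

$$\mathcal E[f]=\int_0^R\frac Ir\left[3(T_f-Zf)^2+\mathcal R[Z]f^2\right]dr+I(R)\,[1-Z(R)]\,f(R)^2 .$$

The square vanishes identically just for the multiples of one positive function, the solution of $rf'=(v-3Z)f$. For (a), insert the fundamental mode in the identity. For (b), and for the converse part of (a), insert this positive function. ∎

For a variation along a family of equilibria, Eqs. (9) and (10) show that wherever $\zeta>0$,

$$Z=T/\zeta\quad\text{satisfies}\quad\mathcal R[Z]=S-\frac{\delta\chi+4\kappa Z}{\zeta}.\tag{13}$$

## 4 Sequences of solutions of the Einstein-Maxwell equations

Fix an admissible pair. Solutions of Eq. (6) with a regular centre are unique, and depend smoothly on the central density $\rho_c$ and on parameters [20].

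**Lemma 2.** Every $\rho_c>4B$ gives a star of finite radius with $x<1$. The functions $R(\rho_c)$ and $M(\rho_c)$ are smooth and tend to zero as $\rho_c\to4B$. On $(0,R]$,

$$x\ge b,\qquad\varepsilon\le B/3,\qquad0\le k\le\tfrac12,\qquad0<j\le v\le u,\qquad H>0 .\tag{14}$$

*Proof.* While $p\ge0$ we have $\rho\ge4B$, so $b\le x<1$. Condition (3) gives $q^2/r^2\le b^2/4$, $\varepsilon\le Bb/3$ and $k\le b/2$. Equation (7) and condition (4) then give $j\ge j_0>0$, so $p$ decreases. Moreover $V-\Theta=4\pi r^2(\rho-p-2\varepsilon)/(1-x)>0$, and hence $H>0$.

Suppose that $p$ never vanishes. Since $b<1$, the solution ends at a finite radius $r_1$, where $x\to1$. As $x'$ is bounded, $1-x\le C(r_1-r)$. As $\rho>4B$, we have $b(r_1)<1$, so $\chi$ and $k$ remain bounded. But $u\ge(x-\frac14)/[2(1-x)]$ is not integrable at $r_1$. The equation $rw'=-4jw$ then gives $w\to0$, contradicting $w\ge4B$.

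Thus $p$ has a first zero $R$. Since $p'(R)<0$, this zero depends smoothly on $\rho_c$. Finally, $p(0)\ge4B\int_0^Rj_0\,dr/r$, which shows that $R\to0$ as $\rho_c\to4B$. ∎

The subscript 0 will denote the variation $\delta=\partial/\partial\rho_c$ at fixed $q(r)$ and $\chi(r)$. It has $\gamma=\delta\chi=0$, $\kappa=-k\zeta_0$ and $\zeta_0(0)>0$. Equation (11) becomes

$$j\mu_0=(1-kv)\zeta_0-(1+k)T_0\qquad\text{at }r=R .\tag{15}$$

By Eq. (10) and the positivity rule, $T_0>0$ for $r>0$, up to and including the first zero of $\zeta_0$. At such a zero $r\zeta_0'=-3T_0<0$. Hence $\zeta_0$ changes sign there if the zero is interior, and $\mu_0<0$ if the zero is at $R$.

We call a star *nodeless* if $\zeta_0>0$ on $[0,R]$. In a continuous family, this property can be lost only through $\zeta_0(R)=0$.

We call a star a *record star* if no star of its sequence with smaller $\rho_c$ is heavier. This includes the initial rising branch, the maximum at which that branch ends, and any heaviest star of the sequence.

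**Lemma 3.** Every record star is nodeless and has $\mu_0\ge0$.

*Proof.* The inequality $\mu_0\ge0$ is immediate. Mark the record star by a tilde. We claim that for every $\rho_c<\tilde\rho_c$,

$$m/r^3<\tilde m/r^3\quad\text{on }[0,\min(R,\tilde R)] .\tag{16}$$

This is an open condition on $\rho_c$. It holds for $\rho_c$ near $4B$, because $R\to0$.

At the first $\rho_c<\tilde\rho_c$ for which it fails, $m\le\tilde m$ on the interval, with equality at some $r_0>0$. If $m'=\tilde m'$ at $r_0$, then $P=\tilde P$ there by Eq. (6), and the two solutions coincide. This is impossible.

Hence $r_0$ is the end point of the interval and $m'>\tilde m'$ there. This means $p(r_0)>\tilde p(r_0)\ge0$, so $r_0=\tilde R<R$. Since $(m+q^2/2r)'=4\pi r^2\rho+qq'/r>0$, we obtain $M>\tilde M$. This contradiction proves (16).

Letting $\rho_c\uparrow\tilde\rho_c$ gives $\zeta_0\ge0$ on $[0,\tilde R]$. An interior zero would be a change of sign, and a zero at $\tilde R$ would give $\mu_0<0$. ∎

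We also need the effect of changing the distributions. Let the subscript 1 denote a variation at fixed $\rho_c$ with $\gamma\ge0$ and $\delta\chi\ge0$. Put

$$W=\zeta_1T_0-\zeta_0T_1=\zeta_0y_1-\zeta_1y_0 .$$

Equations (9)–(11) give

$$rW'=-(A+4k-v)W+4\gamma T_0+\zeta_0\,\delta\chi,\tag{17}$$

$$J\equiv\mu_0\ell_1-\mu_1\ell_0=\frac{W+\gamma\,(v\zeta_0+T_0)}{j}\bigg|_{R}.\tag{18}$$

For a nodeless star, therefore, $W\ge0$ and $J\ge0$. Also $J>0$ unless $\gamma$ and $\delta\chi$ both vanish throughout the star.

## 5 Physical features of the charged anisotropic sequences

### 5.1 Energy conditions

An admissible pair gives $\rho>0$ and $0\le p\le p_t$, so the null, weak and strong conditions hold. Since $\rho-p_t=2p+4B-\chi w/2$, the dominant condition holds wherever $\chi\le1$. The electric field satisfies all four conditions by itself.

### 5.2 The maximum mass

**Theorem 1.** For every admissible pair, $M(\rho_c)$ attains a largest value $M_{\max}[q,\chi]$ on $4B<\rho_c<\infty$. If a second admissible pair satisfies $\tilde q^2\ge q^2$ and $\tilde\chi\ge\chi$, then

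$$M_{\max}[\tilde q,\tilde\chi]\ge M_{\max}[q,\chi].$$

The inequality is strict if $(\tilde q^2,\tilde\chi)$ differs from $(q^2,\chi)$ at arbitrarily small radii.

*Proof.* By the Appendix, no star with $\rho_c$ above some finite $\rho_\dagger$ is nodeless. A maximizer of $M$ on any interval $(4B,\bar\rho]$ is a record star, so by Lemma 3 it has $\rho_c\le\rho_\dagger$. The supremum is therefore attained.

Conditions (3) and (4) are affine in $(q^2,\chi)$. We can thus join the two pairs by a straight segment of admissible pairs, with parameter $\tau\in[0,1]$. Both $\rho_\dagger$ and the limit $M\to0$ are uniform in $\tau$, so $M_{\max}(\tau)$ is continuous.

A heaviest star is nodeless and has $\mu_0=0$. By Eq. (11), $\ell_0=-\zeta_0(R)/(1+k)<0$. For the variation $\partial/\partial\tau$, Eq. (18) then gives $\mu_1=J/|\ell_0|\ge0$, with strict inequality under the last hypothesis.

The lower right derivative of $M_{\max}(\tau)$ is at least $16\pi BR^3\mu_1$. A continuous function whose lower right derivative is everywhere nonnegative (positive) is nondecreasing (strictly increasing). ∎

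In particular, for $q=\alpha r^3$ and $\chi=0$, the maximum mass is strictly increasing on the whole range $0\le\alpha\le\alpha_*$.

### 5.3 Radial stability

#### 5.3.1 Fixed distributions

**Theorem 2.** Let the pair be admissible and let $S\ge0$. Every record star, and more generally every nodeless star with $dM/d\rho_c\ge0$, has $\omega_0^2\ge0$. Equality holds if and only if $dM/d\rho_c=0$, $Q=0$ and $S\equiv0$.

*Proof.* By Lemma 3 it suffices to treat a nodeless star with $\mu_0\ge0$. Take $Z=T_0/\zeta_0$, which is positive for $r>0$. Equations (13) and (15) give

$$\mathcal R[Z]=S+4kZ\ge0,\qquad 1-Z(R)=\frac{k(1+v)+j\mu_0/\zeta_0}{1+k}\bigg|_R\ge0 .$$

Both expressions vanish identically exactly when $S\equiv0$, $k\equiv0$ and $\mu_0=0$. Now apply Lemma 1(a). ∎

Thus any nonzero charge makes the heaviest star strictly stable. By continuity of $\omega_0^2$, stability extends beyond the maximum.

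#### 5.3.2 Fixed total charge

We now take $q=\alpha r^3=Q(r/R)^3$ with $\alpha>0$. We keep $\chi(r)$ fixed and adjust $\alpha$ so that $Q$ remains constant.

**Theorem 3.** Let $S\ge0$.

(a) Along the sequence of fixed $Q$ through a record star, $M$ initially increases with $\rho_c$. As long as the pair remains admissible, every star up to and including the first stationary point of $M$ is strictly stable.

(b) Every admissible sequence of fixed $\alpha$ contains a strictly stable star at which $M$ is stationary at fixed $Q$.

(c) For a perfect fluid and every sufficiently small $Q>0$, the sequence of fixed $Q$ has a local maximum of $M$ at which $\omega_0^2>0$.

*Proof.* Let variation 1 be $3\alpha\,\partial/\partial\alpha$. It has $\gamma=6\varepsilon/w=k$ and $\delta\chi=0$. Combine variations 0 and 1 with the respective coefficients

$$a=1+\ell_1,\qquad h=-\ell_0 .$$

The combination has $\ell=-h$, and it preserves $Q=\alpha R^3$. Write

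$$\zeta=a\zeta_0+h\zeta_1,\qquad T=aT_0+hT_1,\qquad\eta=\zeta-h .$$

Then $\kappa=-k\eta$. Denoting the value of $\mu$ for this variation by $\mu_Q$, Eqs. (11) and (18) give

$$\mu_Q=\mu_0+J=\eta(R),\qquad(\zeta-T)(R)=v(R)\,\eta(R).\tag{19}$$

*Step 1: a monotone ratio.* Put $Y=3(T_0-W)-v\zeta_0$. From Eqs. (9), (10) and (17),

$$r\left(\frac{1-\zeta_1}{\zeta_0}\right)'=\frac{Y}{\zeta_0^2},\qquad rY'=-(A+4k-v)Y+(K+4r\chi')\zeta_0,\tag{20}$$

where $K=3H-Av-ru'$. By Eq. (8),

$$K=(2V+2u-4\Theta)+2(u-2kv)+2u(4u-V).$$

The middle term is nonnegative by (14). The other two are controlled by

$$(1-x)(2V+2u-4\Theta)=x+8\pi r^2(p+4B-5\varepsilon)>0,$$

$$(1-x)(4u-V)=2x-16\pi r^2(B+\varepsilon)\ge16\pi r^2(B/3-\varepsilon)\ge0 .$$

Hence $K>0$. By the positivity rule, $Y>0$ for $r>0$, up to and including the first zero of $\zeta_0$.

*Step 2: a nodeless star with $\mu_Q\ge0$ is strictly stable and has $a>0$.*

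First let $h>0$. By Eq. (20), the function $\eta/\zeta_0=a-h(1-\zeta_1)/\zeta_0$ is strictly decreasing. Since $\eta(R)\ge0$, we have $\eta>0$ on $[0,R)$, and so $\zeta>0$ on $[0,R]$. As $\zeta_1(0)=0$, this gives $a>0$. Equation (10) gives $T>0$ for $r>0$. For $Z=T/\zeta$, Eqs. (13) and (19) yield

$$\mathcal R[Z]=S+4kZ\,\eta/\zeta>0\quad\text{on }(0,R),\qquad Z(R)\le1 .$$

Lemma 1(a) gives $\omega_0^2>0$.

Now let $h\le0$. Then $\ell_0\ge0$, so $\mu_0>0$ and Theorem 2 applies. Also $r(\zeta_1/\zeta_0)'=(3W+4k\zeta_0)/\zeta_0^2>0$, so $\zeta_1>0$ for $r>0$. At the surface $y_0\ge0$, and therefore $\zeta_0y_1=W+\zeta_1y_0>0$. Thus $\ell_1>0$ and $a>0$.

*Step 3: a node cannot appear while $\mu_Q\ge0$.* Suppose the first zero of $\zeta_0$ is at $R$. At that point $h=T_0/j>0$ and $0<Y=3T_0(1-\zeta_1)$. Consequently $\mu_Q=h(\zeta_1-1)<0$.

*Step 4: conclusion.* A record star has $\mu_Q=\mu_0+J>0$. By Steps 2 and 3, the sequence of fixed $Q$ through it remains nodeless, strictly stable and parametrized by $\rho_c$ as long as $\mu_Q\ge0$. This proves (a).

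For (b), increase $\rho_c$ at fixed $\alpha$, starting from a record star. By the Appendix a node eventually appears, and then $\mu_Q<0$. So $\mu_Q$ vanishes at an earlier star, which is nodeless, and Step 2 applies.

For (c), consider the neutral sequence. It has an interval $[\rho_a,\rho_b]$ of nodeless stars with $dM/d\rho_c>0$ at $\rho_a$ and $dM/d\rho_c<0$ at $\rho_b$. To obtain it, take $\rho_a$ at a record star where the mass is increasing, and $\rho_b$ just before the next appearance of a node.

For small $Q$, the equation $\alpha R(\rho_c,\alpha)^3=Q$ defines a function $\alpha(\rho_c)$ on this interval, which tends to zero in $C^1$ as $Q\to0$. The stars remain nodeless and the signs at the two ends persist. Hence $M$ has an interior maximum, and Step 2 applies to it. ∎

Part (c) contradicts the criterion of [14], for the same equation of state and the same charge law.

#### 5.3.3 Charge density proportional to energy density

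**Theorem 4.** Consider the perfect-fluid stars with proper charge density $\beta\rho$, where $0<\beta<1$ is fixed. Every such star with $dM/d\rho_c\le0$ is unstable. In particular, instability begins strictly before any maximum of the mass.

*Proof.* Here $\chi=s=0$, $v=u$ and $q'=4\pi r^2\beta\rho/\Gamma$, with $\Gamma=\sqrt{1-x}$. The function $\phi=r(1-\Gamma)-q$ obeys

$$2\Gamma\phi'=8\pi r^2\rho(1-\beta)+q^2/r^2-(1-\Gamma)^2 .$$

It is positive near the centre and would have $\phi'>0$ at a first zero. So $\phi>0$ on $(0,R]$, which gives $x-q^2/r^2>2\Gamma q/r$.

Put $E=q/(r\Gamma)$ and $U=4\pi r^2p/\Gamma^2$. Then

$$u>E+U,\qquad k=\beta E\rho/w\le E,\qquad\Theta=E^2+2U,\qquad V>2U .$$

It follows that $j>U\ge0$, that $H=V+2u+u^2-\Theta>0$, and that

$$\mathcal R[1]=\Theta-u^2-4j<0 ,\tag{21}$$

where $\mathcal R[1]$ is the expression (12) with $Z=1$.

Now vary $\rho_c$ at fixed $\beta$. Put $D=\zeta-T$ and $N=\delta q-rq'\zeta$, so that $\kappa=qN/(4\pi r^4w)$. The charge law gives

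$$\frac{\delta q'}{q'}=\frac{3w(y+\gamma)}{\rho}+V\zeta,\qquad\frac{rq''}{q'}=2-\frac{3wj}{\rho}+V-u .$$

Combining these with Eq. (9) and the identity $y+\gamma+j\zeta=D+\kappa$, we find

$$N'=\frac{q'}{\rho}\,(3pD-4B\kappa),\qquad N(0)=0 .\tag{22}$$

At the centre $D>0$. Equations (22) and (10) show that $\kappa$, $T$ and $\zeta=D+T$ are positive for $r>0$, up to and including the first zero of $D$.

If $D>0$ on all of $[0,R]$, Eq. (11) gives $\mu>0$. So when $dM/d\rho_c\le0$, the function $D$ has a first zero $r_0\le R$. Take $Z=T/\zeta$ on $[0,r_0]$ and $Z=1$ on $[r_0,R]$. This function is continuous, and $\mathcal R[Z]<0$ for $r>0$ by Eqs. (13) and (21). Lemma 1(b) gives $\omega_0^2<0$. ∎

#### 5.3.4 The exact solution of Deb et al.

The solution of [6] has $q=\alpha r^3$ and

$$\rho=4B\,[1+d(1-z)],\qquad z=r^2/R^2,\qquad d=\rho_c/4B-1 .$$

Its anisotropy is determined by Eq. (6). It need not satisfy condition (4), but Lemma 1 applies directly.

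**Theorem 5.** This solution is strictly stable for every response $s\ge0$, provided that $0\le d\le\frac12$, $0\le\alpha\le\alpha_*$, and

$$16\pi BR^2\le\frac32\left(1-\frac{2M}R+\frac{Q^2}{R^2}\right),\qquad\frac{d}{24\pi BR^2}+\frac{\alpha^2}{3\alpha_*^2}\le\frac35 .\tag{23}$$

*Proof.* We have

$$w=4B\left[1+\tfrac43d(1-z)\right],\qquad x=b\left(1+d-\tfrac35dz\right)+\tfrac15\alpha^2r^4 .$$

Hence $0\le j\le\frac23dz\le\frac13$, and

$$0\le\frac uV\le\frac{1+2d-\frac85dz}{3+4d(1-z)}\le\frac25 .$$

By Eq. (8), $x$ increases with $r$, and so does $r^2w$. The first condition in (23) therefore gives $V\le\frac32$ everywhere. Since $V\ge16\pi Br^2$ and $k\le\alpha^2r^2/\alpha_*$, the second condition gives $v=j+k\le\frac35V$.

Take $Z=\frac23V$, so that $Z(R)\le1$. Using $rV'=V(2-4j+2V-2u)$, we obtain

$$\mathcal R[Z]=\tfrac23V(5+V-2u-6j+2k)-H+s\ \ge\ \left(\tfrac{29}{15}-4j\right)V-\tfrac{14}{75}V^2-v(1-v).$$

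For $V\le\frac12$ we have $j\le v\le\frac35V\le\frac3{10}$, and the right side is at least $V/25$. For $\frac12\le V\le\frac32$ it is at least $\frac35V-\frac{14}{75}V^2-\frac14\ge\frac1{300}$. Lemma 1(a) completes the proof. ∎

The central values of every entry in Tables 1 and 2 of [6] satisfy these conditions. The most demanding case is PSR J1614−2230, for which $d=0.43$. In the first inequality of (23) its left side is $0.66$ and its right side exceeds $0.70$. In the second, its left side is $0.53$.

## 6 Discussion and conclusion

We have determined the sign of $\omega_0^2$ at the mass maximum for the following families.

| Quantity held fixed along the sequence | Star at the mass maximum |
|---|---|
| Admissible $q(r)$ and $\chi(r)$, with $Q=0$ and $S\equiv0$ | marginal |
| Admissible $q(r)$ and $\chi(r)$, with $Q\ne0$ and $S\ge0$ | strictly stable |
| $Q$ and $\chi(r)$, with $q\propto r^3$ and $S\ge0$ (first maximum) | strictly stable |
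| Ratio of charge density to $\rho$, perfect fluid | unstable |

Equations (11) and (13) explain the pattern. A pulsation conserves the charge of every shell, so it has $\kappa=0$. If a sequence also had $\kappa=0$ and $\delta\chi=S\zeta$, a stationary point of $M$ would be exactly a zero mode.

A fixed profile $q(r)$ removes charge from a contracting shell, so the sequence turns over while the star is still stable. A charge density proportional to $\rho$ adds charge to the shell and has the opposite effect. At a stationary point of $M$, fixing $Q$ makes $\kappa$ vanish at the surface but not in the interior. This is why the turning-point argument suggested in [14] cannot succeed.

Theorem 1 establishes, for a whole class of distributions, the kind of growth of the maximum mass that was observed in [6]. It does not confirm the values $3.66$–$3.81\,M_\odot$ quoted there, which belong to sequences along which $\chi$ changes. Indeed, the quoted neutral maximum has $R=11.634$ km and $\rho_c=1.866\times10^{15}\ \mathrm{g/cm^3}$. At its surface $p_t/\rho=(u-j)/2\approx2.5$, so it violates the dominant energy condition. The lighter stars tabulated in [6] are radially stable for $s\ge0$, by Theorem 5.

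Our results concern linear radial perturbations of bag matter without charge conduction. They give the sign of the shift of the zero mode, but not its size. Non-radial modes, interacting quark matter, and sequences of fixed $Q$ with charge density proportional to $\rho$ are not treated here.

## Appendix: large central density

We show that $\zeta_0$ changes sign inside the star when $\rho_c$ is large. The argument is uniform along a segment of admissible pairs.

Put $\hat r=\sqrt{\rho_c}\,r$ and $\hat m=\sqrt{\rho_c}\,m$, and divide all densities by $\rho_c$. The rescaled equations depend smoothly on $1/\rho_c$. At $1/\rho_c=0$ they describe neutral isotropic radiation. On compact intervals of $\hat r$,

$$\rho_c^{3/2}\,\partial m/\partial\rho_c\ \longrightarrow\ \tfrac14\,\hat r^2\,dx/d\hat r ,$$

where the right side is evaluated on the radiation solution. That solution has positive pressure, so any such interval lies inside the star for large $\rho_c$.

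It remains to show that $dx/d\hat r<0$ somewhere. This is known [21], and we include a short proof. With $\Pi=8\pi r^2p$ and a dot denoting $d/d\ln\hat r$,

$$\dot x=3\Pi-x,\qquad\dot\Pi=\frac{2\Pi(1-2x-\Pi)}{1-x}.$$

Note that $\Pi<1$. Suppose that $3\Pi\ge x$ throughout.

If $x$ ever exceeds $3/7$, then from that point on $1-2x-\Pi$ stays below a negative constant. It follows that $\Pi\to0$, whether the solution is global or ends with $x\to1$ as in Lemma 2. This contradicts $3\Pi\ge x$.

So $x$ increases to a limit not exceeding $3/7$. The limit set of the orbit is invariant and has constant $x$, so it is the fixed point $(x,\Pi)=(3/7,1/7)$. The eigenvalues there are $(-3\pm i\sqrt{47})/4$. The orbit therefore spirals, and $x$ cannot be monotone. This contradiction proves the claim.
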